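\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{repfourth}{Theorem~\ref{thm:fourth}}
\newtheorem*{repcube}{Theorem~\ref{thm:cube}}
\newtheorem*{repxi}{Theorem~\ref{thm:xi}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rem}{Remark}

\title{The Fourth Power Theorem for Symmetric Groups\\ via Plancherel Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luo and Sellke proved that when $n$ is large, the tensor fourth power of some irreducible representation of $S_n$ contains all the irreducible representations. We give a one-page proof, valid for $n\geq 49$. It averages over the Plancherel measure, and uses only the orthogonality of characters and a crude count of conjugacy classes. The same argument works for tensor cubes when $n\geq 147$. An independent appendix shows that the particular representation chosen by Luo and Sellke works for every $n\neq 2$.
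\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

The irreducible complex representations of $S_n$ are indexed by the partitions $\lambda\vdash n$, and we use the same letter for a partition, its Young diagram and its representation. Classical rules give their dimensions and characters. Their tensor products are much less tractable, and it is often hard to decide whether a given constituent occurs at all. A standard test problem is to find one irreducible representation with a small tensor power in which every constituent occurs. This paper is about the following result.

\begin{thm}[Luo and Sellke {\cite[Theorem 1.4]{LS}}]
\label{thm:LS}
If $n$ is large enough, then there is a partition $\lambda\vdash n$ such that every partition of $n$ occurs in $\lambda^{\otimes 4}$.
\end{thm}

The theorem was a step towards the tensor square conjecture of Pak, Panova and Vallejo \cite{PPV}, which asks for the exponent $2$ whenever $n\neq 2,4,9$. For triangular $n$, Saxl had proposed the first of the following two shapes. Luo and Sellke used the second.

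\begin{defn}
The \emph{staircase} is $\varrho_m=(m,m-1,\dots,1)$. If $n=\binom{m+1}{2}+k$ with $0\leq k\leq m$, the \emph{irregular staircase} of size $n$ is $\xi_n=(m+k,m-1,m-2,\dots,1)$.
\end{defn}

The original proof combines Ikenmeyer's dominance theorem \cite{Ike} with the semigroup property \cite{CHM}, by cutting diagrams into pieces recursively. Two shorter proofs cover triangular $n$. Sellke \cite[Appendix A]{SelCover} deduced that case from the theorem in \cite{LS} that $\varrho_m^{\otimes 2}$ contains almost all partitions in the Plancherel measure. Harman and Ryba \cite{HR}, starting from the dominance theorem, gave two brief proofs that $\varrho_m^{\otimes 3}$ contains every partition. They point out that their results depend on special features of the staircase and do not cover other $n$.

Recent preprints of OpenAI prove the Saxl conjecture \cite{OAIa} (see the exposition \cite{SloSaxl}) and, in 37 pages, the full tensor square conjecture \cite{OAIb}. The latter is much stronger than Theorem~\ref{thm:LS}.

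The work closest to ours is a preprint of Slonim \cite{Slo} on the asymptotics of Kronecker coefficients. It shows that
\begin{equation}
\label{eq:cubic}
\sum_{g\in S_n,\ g\neq 1}\left|\frac{\chi^\lambda(g)}{\dim\lambda}\right|^3\longrightarrow 0
\end{equation}
uniformly over all $\lambda$ with $\dim\lambda\geq\sqrt{n!}\,e^{-A\sqrt n}$, for any fixed $A>0$. By Lemma~\ref{lem:criterion} below, this also implies Theorem~\ref{thm:LS}, even for cubes. The proof of \eqref{eq:cubic} handles permutations of large support by orthogonality and class sizes. For those of small support it needs Cauchy identities, estimates for content moments, and a refinement of the character bounds of F\'eray and \'Sniady \cite{FS}. The analogous sum of fourth powers was bounded earlier for typical $\lambda$ by Moore, Russell and \'Sniady \cite{MRS}, again through character bounds.

Our observation is that Theorem~\ref{thm:LS} needs no bound for any individual character. One good $\lambda$ is enough, and orthogonality alone shows that a random $\lambda$ is good. This proves the theorem with an explicit range.

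\begin{thm}
\label{thm:fourth}
If $n\geq 49$, then there is a partition $\lambda\vdash n$ such that every partition of $n$ occurs in $\lambda^{\otimes 4}$.
\end{thm}

The proof does not distinguish triangular numbers from others. It uses no tableaux, no dominance order, no semigroup property and no previously known positive Kronecker coefficient. Changing one exponent gives the next result, whose qualitative content also follows from \eqref{eq:cubic}.

\begin{thm}
\label{thm:cube}
If $n\geq 147$, then there is a partition $\lambda\vdash n$ such that every partition of $n$ occurs in $\lambda^{\otimes 3}$. A Plancherel-random $\lambda$ has this property with probability $1-O(n^{-1/3})$.
\end{thm}

Averaging does not name the partition, whereas the proof in \cite{LS} shows that $\xi_n$ works for large $n$. So that this information is not lost, Appendix~\ref{app} proves the following by extending the first argument of Harman and Ryba. The appendix and the body of the paper are independent of each other.

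\begin{thm}
\label{thm:xi}
If $n\neq 2$, then every partition of $n$ occurs in $\xi_n^{\otimes 4}$.
\end{thm}

\section{Basic Tools}
\label{sec:tools}

\subsection{Normalized Characters}

Let $\chi^\lambda$ be the character of $\lambda$, which is real, and let $d_\lambda=\dim\lambda$. For a conjugacy class $C$ of $S_n$, put
\[
r_\lambda(C)=\chi^\lambda(C)/d_\lambda\in[-1,1].
\]
Throughout, $\sum_{C\neq 1}$ denotes a sum over the classes other than that of the identity.

\begin{lem}
\label{lem:criterion}
Let $p$ be a positive integer. If $\sum_{C\neq 1}|C|\,|r_\lambda(C)|^p<1$, then every $\nu\vdash n$ occurs in $\lambda^{\otimes p}$.
\end{lem}

\begin{proof}
The multiplicity of $\nu$ in $\lambda^{\otimes p}$ is
\[
\frac{1}{n!}\sum_{g\in S_n}\chi^\lambda(g)^p\chi^\nu(g)
=\frac{d_\lambda^p\,d_\nu}{n!}\Bigl(1+\sum_{C\neq 1}|C|\,r_\lambda(C)^p\,r_\nu(C)\Bigr).
\]
This is positive because $|r_\nu(C)|\leq 1$.
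\end{proof}

Letting the identity term dominate in this way is a standard device. Compare \cite{FulWalk,SelTQR,Slo}.

\subsection{The Plancherel Measure}

\begin{defn}
The \emph{Plancherel measure} gives $\lambda\vdash n$ the probability $d_\lambda^2/n!$. We write $\E$ for expectation with respect to it.
\end{defn}

Column orthogonality says that $\sum_{\lambda\vdash n}\chi^\lambda(C)^2=n!/|C|$. Dividing by $n!$ gives the familiar identity
\begin{equation}
\label{eq:moment}
\E\bigl[r_\lambda(C)^2\bigr]=\frac{1}{|C|}.
\end{equation}
(The case $C=\{1\}$ says that the probabilities add up to $1$.)

\section{Overview of the Averaging Argument}

By \eqref{eq:moment}, we expect $|r_\lambda(C)|$ to be about $|C|^{-1/2}$. The class $C$ should then contribute about $|C|^{-1}$ to the sum in Lemma~\ref{lem:criterion} when $p=4$. Orthogonality does not compute fourth moments, so we cannot average that sum directly. Instead we average the sum of the \emph{square roots} of its terms, which \eqref{eq:moment} computes exactly. If the square roots add up to less than $1$, then so do the terms. All that remains is to bound the following quantity at $s=1/2$.

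\begin{defn}
For $s>0$, let $\eta_n(s)=\sum_{C\neq 1}|C|^{-s}$.
\end{defn}

Such sums are familiar from the work of Liebeck and Shalev \cite{LiSh}. The estimate we need is elementary, and we prove it in full.

\section{Detailed Proofs of Theorems~\ref{thm:fourth} and~\ref{thm:cube}}
\label{sec:proof}

\subsection{Counting Conjugacy Classes}

\begin{lem}
\label{lem:classes}
Let $s>0$ and $y=(2e/n)^s$. If $y<1/3$, then $\eta_n(s)\leq \dfrac{y}{1-2y}<1$.
\end{lem}

\begin{proof}
Let $C\neq\{1\}$ be a class whose nontrivial cycles have lengths $a_1+1,\dots,a_c+1$, and put $\ell=a_1+\dots+a_c$. Then $c\leq n/2$ and $\ell\leq n-c$. To write down an element of $C$, begin the $i$th cycle with the number $i$, and fill the other $\ell$ places with distinct numbers from $\{c+1,\dots,n\}$. Different fillings give different permutations, so
\[
|C|\geq (n-c)(n-c-1)\cdots(n-c-\ell+1)\geq\Bigl(\frac{n-c}{e}\Bigr)^{\ell}\geq\Bigl(\frac{n}{2e}\Bigr)^{\ell}.
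\]
The middle inequality holds because the $\ell$ largest factors of $N!$ have geometric mean at least $(N!)^{1/N}\geq N/e$.

The class is determined by $(a_1,\dots,a_c)$, which is one of the $2^{\ell-1}$ compositions of $\ell$. Hence $\eta_n(s)\leq\sum_{\ell\geq 1}2^{\ell-1}y^\ell=y/(1-2y)$.
\end{proof}

\subsection{Fourth Powers}

\begin{repfourth}
If $n\geq 49$, then there is a partition $\lambda\vdash n$ such that every partition of $n$ occurs in $\lambda^{\otimes 4}$.
\end{repfourth}

\begin{proof}
Put
\[
Y(\lambda)=\sum_{C\neq 1}|C|^{1/2}\,r_\lambda(C)^2 .
\]
By \eqref{eq:moment}, $\E[Y]=\eta_n(1/2)$. Since $n\geq 49>18e$, we have $(2e/n)^{1/2}<1/3$, and so $\E[Y]<1$ by Lemma~\ref{lem:classes}. Choose $\lambda$ with $Y(\lambda)<1$. The terms of $Y(\lambda)$ are nonnegative, so
\[
\sum_{C\neq 1}|C|\,r_\lambda(C)^4\leq Y(\lambda)^2<1.
\]
Lemma~\ref{lem:criterion} finishes the proof.
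\end{proof}

This completes the proof of Theorem~\ref{thm:LS}.

\subsection{Cubes}

\begin{repcube}
If $n\geq 147$, then there is a partition $\lambda\vdash n$ such that every partition of $n$ occurs in $\lambda^{\otimes 3}$. A Plancherel-random $\lambda$ has this property with probability $1-O(n^{-1/3})$.
\end{repcube}

\begin{proof}
Put $Z(\lambda)=\sum_{C\neq 1}|C|^{2/3}r_\lambda(C)^2$. Then $\sum_{C\neq 1}|C|\,|r_\lambda(C)|^3\leq Z(\lambda)^{3/2}$, so by Lemma~\ref{lem:criterion} every $\lambda$ with $Z(\lambda)<1$ has the required property. By Markov's inequality and \eqref{eq:moment}, the probability that $Z\geq 1$ is at most $\E[Z]=\eta_n(1/3)$. By Lemma~\ref{lem:classes}, this is $O(n^{-1/3})$, and it is less than $1$ once $n\geq 147>54e$.
\end{proof}

\section{Concluding Remarks}

\begin{rem}
The symmetric group entered only through Lemma~\ref{lem:classes}. With $|r|^2$ in place of $r^2$, the proof shows that any finite group with $\sum_{C\neq 1}|C|^{-1/2}<1$ has an irreducible representation whose fourth power contains all the irreducible representations. For cubes it suffices that $\sum_{C\neq 1}|C|^{-1/3}<1$.
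\end{rem}

\begin{rem}
The three factors in Theorem~\ref{thm:cube} may be different. Since $|abc|\leq(|a|^3+|b|^3+|c|^3)/3$, the computation in Lemma~\ref{lem:criterion} shows that $\lambda\otimes\mu\otimes\kappa$ contains every partition whenever $Z(\lambda)$, $Z(\mu)$ and $Z(\kappa)$ are all less than $1$. So three arbitrarily coupled Plancherel-random partitions suffice, with probability $1-O(n^{-1/3})$. Sellke \cite{SelCover} proved that some constant number of them suffice with probability tending to $1$.
\end{rem}

\begin{rem}
The method does not reach tensor squares. When $p=2$, each nonidentity class contributes exactly $1$ to the mean of the sum in Lemma~\ref{lem:criterion}.
\end{rem}

\appendix
\section{Appendix: The Irregular Staircase}
\label{app}

\subsection{Standard Facts}

Let $S_\mu$ be the Young subgroup of type $\mu$, and let $M^\mu=\Ind_{S_\mu}^{S_n}1$. We write $\lambda'$ for the conjugate partition, $\succeq$ for the dominance order, and $+$ for row-by-row addition. Besides the construction of Specht modules from polytabloids, we use the following facts. The first three are in the textbooks \cite{James,Mac,Sagan}, and the last is needed for one constituent only.

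\begin{enumerate}
\item[(F1)] $M^\mu$ contains $\nu$ if and only if $\nu\succeq\mu$. Also $\lambda\otimes\sgn=\lambda'$.
\item[(F2)] The restriction of $\lambda$ to $S_a\times S_{n-a}$ is the sum of the outer products $\alpha\boxtimes(\lambda/\alpha)$ over all $\alpha\vdash a$ with $\alpha\subseteq\lambda$. Each skew representation $\lambda/\alpha$ is nonzero. If its boxes lie in distinct columns and its rows have lengths $b_1,b_2,\dots$, then it is $M^{(b_1,b_2,\dots)}$.
\item[(F3)] $V\otimes\Ind_H^G1=\Ind_H^G\Res_H V$.
\item[(F4)] (The semigroup property \cite[Theorem 3.1]{CHM}.) If $\nu$ occurs in $\lambda\otimes\mu$ and $\tilde\nu$ occurs in $\tilde\lambda\otimes\tilde\mu$, then $\nu+\tilde\nu$ occurs in $(\lambda+\tilde\lambda)\otimes(\mu+\tilde\mu)$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:xi}}

The first lemma is a module form of the dominance theorem of Ikenmeyer \cite{Ike}, as extended in \cite[Appendix B]{LS}. The uniqueness argument in its proof comes from those papers. Pairing a tableau with its row reversal goes back at least to James \cite[\S 10]{James}.

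\begin{lem}
\label{lem:square}
If $\mu$ has distinct parts, then $M^\mu$ is a subrepresentation of $\mu\otimes\mu$.
\end{lem}

\begin{proof}
Let $S_n$ permute the boxes $(i,j)$ of $\mu$. A basis of $M^\mu$ is given by the labellings $f$ of the boxes that use each label $i$ exactly $\mu_i$ times. Let $f_0(i,j)=i$. For $1\leq a\leq\mu_1$, call the set $\{(i,\mu_i+1-a):\mu_i\geq a\}$ a \emph{slant}. The slants become the columns when every row is reversed.

Let $u=\sum\sgn(\sigma)\,\sigma f_0$, summed over the $\sigma$ that preserve every column, and let $v$ be the same sum over the $\sigma$ that preserve every slant. Both are polytabloids, so both lie in the Specht module $\mu\subseteq M^\mu$. In each, $f_0$ has coefficient $1$.

Suppose that a labelling $f\neq f_0$ also appears in both. On any column or slant with $h$ boxes, $f$ takes each of the values $1,\dots,h$ once. Among the boxes where $f$ and $f_0$ differ, choose $(i,j)$ with $j$ maximal, and then with $i$ maximal. The boxes below it in its column carry their row numbers, so $f(i,j)\leq i$. The boxes above it in its slant are $(t,j+\mu_t-\mu_i)$ for $t<i$. These lie strictly to the right of column $j$, so they carry the labels $1,\dots,i-1$, and $f(i,j)\geq i$. Thus $f(i,j)=i$, a contradiction.

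The equivariant map $M^\mu\otimes M^\mu\to M^\mu$ given by $f\otimes g\mapsto\delta_{f,g}f$ therefore sends $u\otimes v$ to $f_0$. Since $f_0$ generates $M^\mu$, this module is a quotient of $\mu\otimes\mu$, and hence a summand.
\end{proof}

Now write $n=\binom{m+1}{2}+k$ with $0\leq k\leq m$, and put $\xi=\xi_n$. The next lemma is a special case of the combinatorial argument of Harman and Ryba \cite[\S 2]{HR}.

\begin{lem}
\label{lem:three}
$\Ind_{S_{k+1}}^{S_n}1$ is a subrepresentation of $\xi^{\otimes 3}$.
\end{lem}

\begin{proof}
Apply (F2) along the chain $\varnothing=\varrho_0\subset\varrho_1\subset\dots\subset\varrho_{m-1}\subset\xi$. The $j$ boxes of $\varrho_j/\varrho_{j-1}$ lie in distinct rows and columns, so this step gives the regular representation of $S_j$. The $m+k$ boxes of $\xi/\varrho_{m-1}$ lie in distinct columns, with $k+1$ in the first row and one in each other row, so this step gives $\Ind_{S_{k+1}}^{S_{m+k}}1$.

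Hence the restriction of $\xi$ to $S_\xi=S_1\times\dots\times S_{m-1}\times S_{m+k}$ contains $\Ind_{S_{k+1}}^{S_\xi}1$. By (F3), $\xi\otimes M^\xi$ contains $\Ind_{S_{k+1}}^{S_n}1$. The parts of $\xi$ are distinct, so Lemma~\ref{lem:square} completes the proof.
\end{proof}

\begin{repxi}
If $n\neq 2$, then every partition of $n$ occurs in $\xi_n^{\otimes 4}$.
\end{repxi}

\begin{proof}
By Lemma~\ref{lem:three} and (F3), $\xi^{\otimes 4}$ contains $\Ind_{S_{k+1}}^{S_n}\Res_{S_{k+1}}\xi$. By Frobenius reciprocity and (F2), it therefore contains $\nu\vdash n$ whenever some diagram with $k+1$ boxes fits inside both $\nu$ and $\xi$.

A box $(i,j)$ of a diagram of size $k+1$ satisfies $i+j\leq ij+1\leq k+2$, and $i+j=k+2$ forces $i=1$ or $j=1$. The diagram $\xi$ contains every box with $i+j\leq m+1$, and also the box $(1,k+1)$. So every diagram of size $k+1$ fits inside $\xi$, except for the single column when $k=m$. In that case $k+1\geq 2$, so every $\nu\neq(1^n)$ contains a diagram of size $k+1$ that is not a column. It remains only to find the sign representation when $k=m$. Here $m\geq 2$, because $n\neq 2$.

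The partition $\gamma=\varrho_{m-1}+(m)$ dominates $\varrho_m$, so it occurs in $\varrho_m^{\otimes 2}$ by Lemma~\ref{lem:square} and (F1). Since $\varrho_m\otimes\sgn=\varrho_m$, so does $\gamma'$. Applying (F4) with $\tilde\lambda=\tilde\mu=\tilde\nu=(m)$, we find that $\alpha=\gamma'+(m)$ occurs in $\xi^{\otimes 2}$.

The diagram $\alpha$ is $\varrho_{m-1}$ with $m$ boxes added to its first column and $m$ boxes added to its first row, so $\alpha=\alpha'$. Hence $\xi^{\otimes 4}$ contains $\alpha\otimes\alpha=\alpha\otimes\alpha\otimes\sgn$. This contains $\sgn$, because $\alpha\otimes\alpha$ contains the trivial representation.
\end{proof}

\end{document}
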